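\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\crank}{\operatorname{crank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A short proof of the unimodality of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(m,n)$ count the partitions of $n$ with rank $m$. Bringmann, Man, and Rolen proved that $N(m,n)\ge N(m+1,n)$ for $n\ge39$ and $0\le m\le n-3$, and thereby settled a conjecture of Stanton. Their proof combines the Circle Method with a computer check of more than $10^9$ cases. In this paper, we give a short proof which needs no computer. Using the Pascal rules for Gaussian polynomials, we show that $N(m,n)-N(m+1,n)$ does not decrease when $m$ and $n$ are both repeatedly raised by $2$, apart from at most one loss of $1$. This reduces the problem to $n\in\{39,40\}$ and to $m\in\{0,1\}$. In the latter case, the first term of Rademacher's series decides the sign from $n=100$ on. The $193$ remaining values are listed.
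\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many inequalities for partitions hold only from some point on. For instance, the partition function $p(n)$ is log-concave for $n\ge26$, by work of Nicolas \cite{Nicolas} and of DeSalvo--Pak \cite{DP}. Such a result is typically proved by an effective asymptotic formula together with a finite check. If the inequality has a second parameter, then the asymptotics have to be uniform in it, and both steps become much harder. In this paper we show that, for the unimodality of ranks, the second parameter can be removed by elementary algebra before any analysis is done.

We first recall the setting. Dyson \cite{Dyson} introduced the {\it rank} of a partition, namely the largest part minus the number of parts, to account for the first two of Ramanujan's congruences
\[
p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv0\pmod 7,\qquad p(11n+6)\equiv0\pmod{11}.
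\]
Atkin and Swinnerton-Dyer \cite{ASD} confirmed that it does so, and the {\it crank} of Andrews and Garvan \cite{AG} accounts for all three. Write $N(m,n)$ (resp.\ $M(m,n)$) for the number of partitions of $n$ with rank (resp.\ crank) $m$. Stanton proposed a refinement of these results in terms of the following Laurent polynomials (see \cite{BGRT}).

\begin{definition*}
Let $\ell\in\{5,7,11\}$, and let $n\in\N$ satisfy $24n\equiv1\pmod\ell$. We set
\begin{align*}
\rank^*_{n}(\zeta)&:=\sum_{m\in\Z}N(m,n)\zeta^m+\zeta^{n-2}-\zeta^{n-1}+\zeta^{2-n}-\zeta^{1-n},\\
\crank^*_{\ell,n}(\zeta)&:=\sum_{m\in\Z}M(m,n)\zeta^m+\zeta^{n-\ell}-\zeta^{n}+\zeta^{\ell-n}-\zeta^{-n}.
\end{align*}
\end{definition*}

\begin{conjecture}[Stanton]\label{cnj:Stanton}
Let $\ell$ and $n$ be as above, and let $\Phi_\ell(\zeta):=1+\zeta+\dots+\zeta^{\ell-1}$. Each of the following quotients is a Laurent polynomial without negative coefficients:
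\begin{enumerate}[label=\rm(\arabic*)]
\item $\rank^*_n(\zeta)/\Phi_\ell(\zeta)$ for $\ell\in\{5,7\}$;
\item $\crank^*_{\ell,n}(\zeta)/\Phi_\ell(\zeta)$ for $\ell\in\{5,7,11\}$.
\end{enumerate}
\end{conjecture}

Bringmann, Gomez, Rolen, and Tripp related this conjecture to unimodality, which for the crank had been established by Ji and Zang \cite{JZ}.

\begin{theorem}[\cite{BGRT}, Theorems 1.3 and 1.5]\label{thm:BGRT}
Conjecture \ref{cnj:Stanton} {\rm(2)} holds. Conjecture \ref{cnj:Stanton} {\rm(1)} holds provided that
\begin{equation}\label{eq:uni}
N(m,n)\ge N(m+1,n)\qquad\text{for all $n\ge39$ and $0\le m\le n-3$.}
\end{equation}
\end{theorem}

Our goal is a simple proof of the following theorem of Bringmann, Man, and Rolen \cite{BMR}.

\begin{theorem}\label{thm:main}
The inequalities \eqref{eq:uni} hold. Consequently, so does Conjecture \ref{cnj:Stanton}.
\end{theorem}

The proof in \cite{BMR} uses Wright's Circle Method for $m\ll n^{3/4}$ and a case analysis for $m\ge2\sqrt n$. It becomes effective at $n=925276$, and the cases left over are checked by computer. Recently, Mao--Shi \cite{MS} and Mao--Shi--Zhu \cite{MSZ} proved that $N(m,n)$ is log-concave for $|m|\le n-73$. The first of these papers takes \eqref{eq:uni} as an input. The second, whose result implies \eqref{eq:uni} in this range of $m$, treats two ranges of $m$ analytically for $n\ge5000$, uses work of Zhou \cite{Zhou1} for a third, and checks all $n\le5000$.

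Our proof needs no estimate that is uniform in $m$. Its main ingredient is the following inequality for the differences
\[
D(m,n):=N(m,n)-N(m+1,n).
\]

\begin{theorem}\label{thm:diag}
For $m\ge0$ and $n\ge1$, we have
\[
D(m+2,n+2)\ge\begin{cases}D(m,n)&\text{if }n\ne2m+7,\\ D(m,n)-1&\text{if }n=2m+7.\end{cases}
\]
\end{theorem}

Since the proof of Theorem \ref{thm:diag} uses little more than the Pascal rules, it is natural to ask the following.

\begin{question}
Can Theorem \ref{thm:diag} be explained by a natural injection on partitions?
\end{question}

We now describe the strategy and its sources. By Theorem \ref{thm:diag}, it is enough to study the boundary of the region in \eqref{eq:uni}, that is, $m\in\{0,1\}$ and $n\in\{39,40\}$. For $m\in\{0,1\}$, we replace $p(n)$ by the first term of Rademacher's series and turn the resulting alternating sum into an integral by the Abel--Plana method. This device appears in \cite[Section 3.5]{MS} and \cite[Section 2.1]{MSZ}. What we add is that for these two values of $m$ the integrand has a positive pointwise lower bound, so that the estimates already work at $n=100$. Theorem \ref{thm:diag} itself is closer to the work of Chan and Mao \cite{CM}, who proved that $N(m,n)\ge N(m+2,n)$ and studied the monotonicity of $N(m,n)$ in $n$. We deduce it from analogues of these two properties for an auxiliary series. The idea of canceling factors $1-q^h$ against a few small denominators is used in \cite{CM,JZ}, and Zhou \cite{Zhou2} iterates a similar system of recurrences to treat concave compositions. No result of \cite{BMR,MS,MSZ} is assumed below.

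Section \ref{sec:prelim} collects the facts that we need about Gaussian polynomials and about $p(n)$. In Section \ref{sec:AP} we treat $m\in\{0,1\}$ for $n\ge100$, and in Section \ref{sec:num} we list the other boundary values. Theorems \ref{thm:diag} and \ref{thm:main} are proved in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian polynomials}
For power series $F$ and $G$ in $q$, we write $F\succeq G$ if $F-G$ has no negative coefficient. Let $[h]:=1+q+\dots+q^{h-1}$. The Gaussian polynomial $\qb as=\qb a{a-s}$ generates the partitions that fit into an $s\times(a-s)$ box, and it is zero unless $0\le s\le a$. For $a\ge1$ it satisfies the two Pascal rules (see \cite[Chapter 3]{AndrewsBook})
\begin{equation}\label{eq:pascal}
\qb as=\qb{a-1}s+q^{a-s}\qb{a-1}{s-1},\qquad \qb as=q^s\qb{a-1}s+\qb{a-1}{s-1}.
\end{equation}
Part (1) of the next lemma is well known (see e.g.\ \cite{AndrewsDiff}).

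\begin{lemma}\label{lem:gauss}
Let $a,s\in\N_0$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $a\ge2s$, then $\qb as\succeq\qb a{s-1}$.
\item If $a\ge3$ and $0<s<a$, then $\qb as$ is a sum of polynomials $q^b[h]$ with $b\ge0$ and $h\in\{3,4,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $a$ that $T(a,s,b):=\qb as-q^b\qb a{s-1}\succeq0$ whenever $0\le b\le a-2s+1$. This is clear if $s=0$, and $T(2s-1,s,0)=0$. In all other cases we have $b\le a-2s$ or $b\ge1$. We then use, respectively, the first or the second of the following consequences of \eqref{eq:pascal}:
\begin{align*}
T(a,s,b)&=T(a-1,s,b)+q^{a-s}T(a-1,s-1,b+1),\\
T(a,s,b)&=q^sT(a-1,s,b-1)+T(a-1,s-1,b).
\end{align*}

(2) If $s\in\{1,a-1\}$, then $\qb as=[a]$, and $a$ is a sum of numbers from $\{3,4,5\}$. Otherwise, we apply \eqref{eq:pascal} and use induction on $a$.
\end{proof}

\subsection{Generating functions}
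For $k\ge1$ and $j\ge0$, define
\[
B_{k,j}:=\sum_{s\ge0}q^{ks}\qb{2s+j}s.
\]
If a partition has rank $m\ge0$ and $s+1$ parts, then its first row and first column contain $2s+m+1$ cells in total. The other cells form an arbitrary partition in an $s\times(s+m)$ box. Hence
\begin{equation}\label{eq:NB}
\sum_{n\ge1}N(m,n)q^n=q^{m+1}B_{2,m}.
\end{equation}
Applying the first rule in \eqref{eq:pascal} to each term of $B_{k,j+1}$ and shifting $s$ gives
\begin{equation}\label{eq:rec1}
B_{k,j+1}-B_{k,j}=q^{k+j+2}B_{k+1,j+2}\qquad(j\ge0).
\end{equation}
In the same way, the second rule gives $B_{k,j}-q^kB_{k,j+1}=B_{k+1,j-1}$ for $j\ge1$. Adding $q^k$ times \eqref{eq:rec1}, we obtain
\begin{equation}\label{eq:rec2}
\left(1-q^k\right)B_{k,j}=B_{k+1,j-1}+q^{2k+j+2}B_{k+1,j+2}\qquad(j\ge1).
\end{equation}

We also use the classical formula of Atkin and Swinnerton-Dyer \cite[(2.12)]{ASD}. With $p(\nu):=0$ for $\nu<0$, it states that for $m\ge0$ and $n\ge1$
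\begin{equation}\label{eq:ASD}
N(m,n)=G(m,n)-G(m+1,n),\qquad G(m,n):=\sum_{r\ge1}(-1)^{r+1}p\left(n-\tfrac{r(3r-1)}2-mr\right).
\end{equation}

\subsection{Estimates for partitions}
Let $c:=\pi\sqrt{2/3}$. Writing $u=c\sqrt x$, we define
\begin{equation}\label{eq:phi}
\phi(x):=\frac1{\pi\sqrt2}\frac{d}{dx}\frac{\sinh(c\sqrt x)}{\sqrt x}
=\frac1{2\sqrt3\,x}\left(\cosh u-\frac{\sinh u}u\right)
=\frac1{\sqrt3}\sum_{j\ge0}\frac{(j+1)c^{2j+2}}{(2j+3)!}x^j.
\end{equation}
This is an entire function with positive Taylor coefficients. Rademacher's formula \cite{Rademacher} (see also \cite[Theorem 5.10]{Apostol}) reads
\begin{equation}\label{eq:rad}
p(\nu)=\sum_{k\ge1}\frac{A_k(\nu)}{k^{5/2}}\,\phi\left(\frac{\nu-\frac1{24}}{k^2}\right)\qquad(\nu\ge1),
\end{equation}
where $A_1(\nu)=1$, $A_2(\nu)=(-1)^\nu$, and $|A_k(\nu)|\le k$.

\begin{lemma}\label{lem:phi}
The function $\phi$ has the following properties.
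\begin{enumerate}[label=\rm(\arabic*)]
\item The quotient $\phi'''(X)/X$ is increasing for $X\ge6$.
\item If $X>0$ and $|z|\le X+\frac{25}{12}$, then $|\phi^{(5)}(z)|\le3\phi'''(X)/X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series in \eqref{eq:phi} satisfies $4x\phi''+10\phi'=c^2\phi$, and hence
\begin{equation}\label{eq:ode}
4x\phi^{(k+2)}(x)+(4k+10)\phi^{(k+1)}(x)=c^2\phi^{(k)}(x)\qquad(k\ge0).
\end{equation}

(1) Write $\phi'''(X)=\sum_ja_jX^j$. Taking $x=0$ and $k\in\{3,4\}$ in \eqref{eq:ode} gives $a_2=\frac{c^4}{1144}a_0>\frac{a_0}{36}$. Thus the derivative of $\phi'''(X)/X$ is at least $a_2-a_0X^{-2}>0$.

(2) All terms in \eqref{eq:ode} are positive for $x>0$. The cases $k=5$ and $k=3$ therefore give $\phi^{(6)}(x)\le\frac{\pi^2}{45}\phi^{(5)}(x)$ and $\phi^{(5)}(x)\le\frac{\pi^2}{6x}\phi'''(x)$. Hence
\[
\left|\phi^{(5)}(z)\right|\le\phi^{(5)}\left(X+\tfrac{25}{12}\right)\le e^{\frac{5\pi^2}{108}}\phi^{(5)}(X)\le 1.6\cdot\frac{\pi^2}{6X}\phi'''(X)\le\frac{3\phi'''(X)}X.\qedhere
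\]
\end{proof}

From here until the end of Section \ref{sec:AP}, we fix $n\ge100$ and put
\[
x:=n-\frac1{24},\qquad u:=c\sqrt x>25.6,\qquad\lambda:=\frac{e^{u/2}}{4\sqrt3\,x}.
\]
Since $u^{-4}e^{u/2}$ increases for $u\ge8$, evaluating it at $25.6$ shows that
\begin{equation}\label{eq:num}
e^{u/2}>0.843\,u^4,\qquad\text{and hence}\qquad\lambda>500.
\end{equation}

\begin{lemma}\label{lem:p}
For $\nu\in\Z$, let $E(\nu):=p(\nu)-\phi(\nu-\frac1{24})$.
\begin{enumerate}[label=\rm(\arabic*)]
\item We have $|E(\nu)|\le0.9\lambda$ for $\nu\le n$, and $|E(\nu)|\le\frac1{\sqrt3|\nu|}$ for $\nu<0$.
\item We have $\phi'''(x)\ge20u\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:phi}, we have $|\phi(t)|\le\frac1{\sqrt3|t|}$ for $t<0$. This gives the claims for $\nu<0$, as well as $|E(0)|<15$. For $t>0$, \eqref{eq:phi} gives $\phi(t)\le e^{c\sqrt t}/(4\sqrt3\,t)$. As $\phi$ is increasing on $[0,\infty)$, we obtain from \eqref{eq:rad} that, for $1\le\nu\le n$,
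\[
|E(\nu)|\le2^{-\frac52}\phi\left(\frac x4\right)+\phi\left(\frac x9\right)\sum_{k\ge3}k^{-\frac32}\le\left(\frac1{\sqrt2}+9\sqrt2\,e^{-\frac u6}\right)\lambda<0.9\lambda.
\]

(2) Differentiating \eqref{eq:phi} three times yields
\[
\phi'''(x)=\left(\frac{\pi^2}{3u}\right)^3\frac{Q(u)e^u-Q(-u)e^{-u}}{4\sqrt3\,x},\qquad Q(u):=1-\frac{10}u+\frac{45}{u^2}-\frac{105}{u^3}+\frac{105}{u^4}.
\]
The sum of the first four terms of $Q$ is increasing and exceeds $0.67$ at $25.6$, and $Q(-u)<2$. So the numerator is at least $\frac23e^u$. By \eqref{eq:num} and $(\pi^2/3)^3>35.6$, we conclude that $\phi'''(x)\ge\frac23\cdot35.6\cdot0.843\,u\lambda>20u\lambda$.
\end{proof}

\section{The Abel--Plana method}\label{sec:AP}

This section deals with the two smallest values of $m$.

\begin{theorem}\label{thm:small}
For $n\ge100$ and $m\in\{0,1\}$, we have $D(m,n)\ge2$.
\end{theorem}

\subsection{The setup}
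Let $\mu:=m+\frac12\in\{\frac12,\frac32\}$ and $\nu_r:=n-\frac32r^2-\mu r$. By \eqref{eq:ASD},
\[
D(m,n)=\sum_{r\ge1}(-1)^{r+1}\big(p(\nu_r+r)-2p(\nu_r)+p(\nu_r-r)\big).
\]
Substituting $p(\nu)=\phi(\nu-\frac1{24})+E(\nu)$ splits this as $D(m,n)=\mathcal M+\mathcal E$. Here $\mathcal E$ is the same sum with $E$ in place of $p$, and
\[
\mathcal M:=\sum_{r\ge1}(-1)^{r+1}g(r),\qquad g(w):=\phi(\xi+w)-2\phi(\xi)+\phi(\xi-w),\quad \xi:=x-\tfrac32w^2-\mu w.
\]
The next proof shows that both series converge absolutely.

\subsection{The error term}

\begin{proposition}\label{prp:error}
We have $|\mathcal E|\le1.2u\lambda+5$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:p} (1), the terms with $r\le\frac u3$ contribute at most $\frac u3\cdot4\cdot0.9\lambda=1.2u\lambda$. If $r>\frac u3$, then $r\ge9$ and $n=\frac{3u^2}{2\pi^2}+\frac1{24}<1.37r^2$, so that
\[
\nu_r+r\le n-\tfrac{r(3r-1)}2\le 1.37r^2-\tfrac{13}9r^2<-\tfrac{r^2}{14}.
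\]
By the same lemma, these terms contribute at most $\frac{56}{\sqrt3}\sum_{r\ge9}r^{-2}<5$.
\end{proof}

\subsection{The main term}

\begin{proposition}\label{prp:main}
We have $\mathcal M\ge\frac1{16}\phi'''(x)$.
\end{proposition}

\begin{proof}
We first write $\mathcal M$ as an integral, as in \cite[Section 2.1]{MSZ}. As $|w|\to\infty$, each argument $z$ of $\phi$ in the definition of $g$ satisfies $c\sqrt z=\pm\pi iw+O(1)$. Thus $g(w)=O(|w|^{-2}e^{\pi|\im w|})$ by \eqref{eq:phi}. Since $g(0)=0$, we may integrate $g(w)/\sin(\pi w)$ around the rectangle with vertices $\pm iR$ and $R\pm iR$, where $R\in\N+\frac12$. On the three sides off the imaginary axis, the integrand is $O(R^{-2})$. Letting $R\to\infty$ in the Residue Theorem gives
\[
\mathcal M=\int_0^\infty\frac{g(iy)-g(-iy)}{2i\sinh(\pi y)}\,dy.
\]
Put $X:=x+\frac32y^2$. Then $g(-iy)-g(iy)$ is the third central difference of $\phi$ at $X$ with steps $iy$, $iy$, and $2\mu iy$. Therefore
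\begin{equation}\label{eq:int}
\mathcal M=\mu\int_0^\infty\frac{y^3J(y)}{\sinh(\pi y)}\,dy,\qquad J(y):=\int_{[-\frac12,\frac12]^3}\phi'''(X+iyv)\,dt_1dt_2dt_3,
\end{equation}
where $v:=t_1+t_2+2\mu t_3$. By symmetry, $J(y)$ is real.

On the cube, $v$ has mean $0$ and mean square $\frac{2+4\mu^2}{12}<1$. Moreover, $|v|\le\frac52$ and $y^2\le\frac23X$, so
\[
|X+iyv|\le X+\frac{y^2v^2}{2X}\le X+\frac{25}{12}.
\]
We expand $\phi'''$ around $X$ by Taylor's Theorem. The linear term has mean $0$, and Lemma \ref{lem:phi} (2) bounds the remainder. Together with Lemma \ref{lem:phi} (1), this gives
\[
J(y)\ge\phi'''(X)-\frac{y^2}2\cdot\frac{3\phi'''(X)}X=x\,\frac{\phi'''(X)}X\ge\phi'''(x).
\]
The claim now follows from \eqref{eq:int}, because $\mu\ge\frac12$ and $\int_0^\infty\frac{y^3\,dy}{\sinh(\pi y)}=\frac{12}{\pi^4}\sum_{k\ge0}(2k+1)^{-4}=\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
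Propositions \ref{prp:error} and \ref{prp:main}, Lemma \ref{lem:p} (2), and \eqref{eq:num} give
\[
D(m,n)\ge1.25u\lambda-1.2u\lambda-5>600.\qedhere
\]
\end{proof}

\section{Numerical values}\label{sec:num}

The boundary values not covered by Theorem \ref{thm:small} are listed in Tables \ref{tab:columns} and \ref{tab:rows}. They are obtained from \eqref{eq:ASD} and a table of $p(\nu)$, and each sum $G(m,n)$ involved has at most eight terms. For example,
\[
G(1,40)=p(38)-p(33)+p(25)-p(14)+p(0)=17696.
\]
Similarly, $G(0,40)=19642$ and $G(2,40)=15755$, so that $D(0,40)=19642-2\cdot17696+15755=5$.

\begin{table}[ht]
\caption{The values $D(0,n)$ and $D(1,n)$ for $40\le n\le99$.}\label{tab:columns}
\small
\begin{tabular}{l*{10}{r}}
\toprule
$j$&0&1&2&3&4&5&6&7&8&9\\
\midrule
$D(0,40+j)$&5&40&6&56&10&65&22&80&30&107\\
$D(0,50+j)$&40&129&66&159&85&207&115&254&164&315\\
$D(0,60+j)$&213&405&279&500&380&619&487&789&630&975\\
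$D(0,70+j)$&826&1213&1053&1529&1342&1892&1731&2348&2184&2940\\
$D(0,80+j)$&2758&3635&3501&4501&4391&5598&5497&6909&6907&8526\\
$D(0,90+j)$&8596&10554&10695&12983&13316&15967&16483&19665&20374&24116\\
\midrule
$D(1,40+j)$&77&51&99&68&128&95&164&127&209&172\\
$D(1,50+j)$&270&227&345&302&441&396&563&520&717&675\\
$D(1,60+j)$&912&877&1158&1129&1468&1457&1857&1863&2345&2382\\
$D(1,70+j)$&2958&3030&3722&3848&4676&4868&5863&6149&7338&7738\\
$D(1,80+j)$&9172&9722&11442&12177&14247&15229&17715&18992&21985&23648\\
$D(1,90+j)$&27244&29373&33706&36424&41634&45076&51345&55689&63227&68667\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The values $D(m,n)$ for $n\in\{39,40\}$ and $0\le m\le n-3$.}\label{tab:rows}
\small
\begin{tabular}{l*{10}{r}}
\toprule
$j$&0&1&2&3&4&5&6&7&8&9\\
\midrule
$D(j,39)$&34&35&98&90&136&117&147&117&135&102\\
$D(10+j,39)$&111&81&86&58&64&41&45&27&32&17\\
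$D(20+j,39)$&22&11&14&7&10&3&7&2&4&1\\
$D(30+j,39)$&3&0&2&0&1&0&1&&&\\
\midrule
$D(j,40)$&5&77&75&140&126&165&143&166&130&147\\
$D(10+j,40)$&109&115&85&88&59&65&42&44&28&32\\
$D(20+j,40)$&17&22&11&14&7&10&3&7&2&4\\
$D(30+j,40)$&1&3&0&2&0&1&0&1&&\\
\bottomrule
\end{tabular}
\end{table}

Theorem \ref{thm:small} and the two tables give the following.

\begin{proposition}\label{prp:boundary}
Let $n\ge39$ and $0\le m\le n-3$, and assume that $m\le1$ or $n\le40$. Then $D(m,n)\ge0$. If in addition $n-2m\ge7$, then $D(m,n)\ge2$.
\end{proposition}

\section{The diagonal inequality and proof of Theorem \ref{thm:main}}\label{sec:final}

We begin by showing that the coefficients of $B_{3,j}$ are weakly increasing after the constant term.

\begin{proposition}\label{prp:mono}
For $j\ge3$, we have $(1-q)B_{3,j}\succeq-q$.
\end{proposition}

\begin{proof}
Let
\[
\Omega:=\frac{1-q}{(1-q^3)(1-q^4)(1-q^5)}=-q+\frac1{1-q^{12}}\left(1-q^{13}+\frac{q^3}{1-q^5}\right).
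\]
The second expression is a special case of an identity of Prellberg and Stanton \cite{PS}, and it is checked by clearing denominators. Since $q^{13}$ occurs in $q^3/(1-q^5)$, it shows that $\Omega\succeq1-q+q^8$.

We claim that
\begin{equation}\label{eq:OB}
\Omega B_{6,b}\succeq-q\qquad\text{for all }b\ge0.
\end{equation}
Indeed, $[h]\,\Omega\succeq0$ for $h\in\{3,4,5\}$, because $(1-q)[h]=1-q^h$. By Lemma \ref{lem:gauss} (2), it follows that $\Omega\qb{2s+b}s\succeq0$ for all $s\ge1$, except possibly if $(s,b)=(1,0)$. Thus $\Omega B_{6,b}\succeq\Omega\succeq-q$ for $b\ge1$, while
\[
\Omega B_{6,0}\succeq\Omega+q^6(1+q)\Omega\succeq\left(1-q+q^8\right)+q^6\left(1-q^2\right)\succeq-q.
\]

Now we apply \eqref{eq:rec2} successively with $k=3,4,5$, which is allowed since $j\ge3$. This gives
\[
(1-q)B_{3,j}=\Omega B_{6,j-3}+q^{j+8}[3]\,\Omega B_{6,j}+q^{2j+20}[3]\,\Omega B_{6,j+3}+q^{3j+36}\Omega B_{6,j+6}.
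\]
We bound the two outer terms by \eqref{eq:OB}, use $B_{6,j}\succeq1$ in the second term, and drop the third. We obtain
\[
(1-q)B_{3,j}\succeq-q+\frac{q^{j+8}}{(1-q^4)(1-q^5)}-q^{3j+37}\succeq-q,
\]
because $2j+29$, like every integer greater than $11$, is a sum of fours and fives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Let $\Dc_m:=\sum_{n\ge1}D(m,n)q^n$. By \eqref{eq:NB}, we have $\Dc_m=q^{m+1}(B_{2,m}-qB_{2,m+1})$. Hence \eqref{eq:rec1} gives
\[
\Dc_{m+1}-q\Dc_m=q^{2m+6}\left(B_{3,m+2}-q^2B_{3,m+3}\right).
\]
We multiply this identity by $q$ and add the same identity with $m$ replaced by $m+1$. The result is
\begin{equation}\label{eq:key}
\Dc_{m+2}-q^2\Dc_m=q^{2m+7}\left(B_{3,m+2}-q^3B_{3,m+4}\right)+q^{2m+8}(1-q)B_{3,m+3}.
\end{equation}
By Lemma \ref{lem:gauss} (1),
\[
B_{3,m+2}-q^3B_{3,m+4}=\sum_{s\ge0}q^{3s}\left(\qb{2s+m+2}s-\qb{2s+m+2}{s-1}\right)\succeq0.
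\]
Applying Proposition \ref{prp:mono} to the last term of \eqref{eq:key}, we find that $\Dc_{m+2}-q^2\Dc_m\succeq-q^{2m+9}$. The theorem follows by comparing the coefficients of $q^{n+2}$.
\end{proof}

It remains to follow each diagonal back to the boundary.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge39$ and $0\le m\le n-3$. Choose the largest $t\in\N_0$ for which $m_0:=m-2t\ge0$ and $n_0:=n-2t\ge39$. Then $m_0\le n_0-3$, and we have $m_0\le1$ or $n_0\le40$. So Proposition \ref{prp:boundary} applies to $(m_0,n_0)$.

We pass from $(m_0,n_0)$ to $(m,n)$ by $t$ applications of Theorem \ref{thm:diag}. Each step lowers the quantity $n-2m$ by $2$. Hence the exceptional case occurs at most once, and it does not occur at all if $n_0-2m_0<7$. Therefore
\[
D(m,n)\ge\begin{cases}D(m_0,n_0)\ge0&\text{if }n_0-2m_0<7,\\ D(m_0,n_0)-1\ge1&\text{if }n_0-2m_0\ge7.\end{cases}
\]
This proves \eqref{eq:uni}, and Conjecture \ref{cnj:Stanton} follows by Theorem \ref{thm:BGRT}.
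\end{proof}

\begin{remark}
The zeros in Table \ref{tab:rows} lie on the diagonals $n-m\in\{4,6,8\}$. The proof therefore shows that \eqref{eq:uni} is strict off these three diagonals.
\end{remark}

\end{document}
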